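\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ii}[2][t]{\langle #2\rangle^{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\ex}{\frac{2}{n+1}}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\Box$\par\medskip}

\title{Floating and Illumination Bodies for General Convex Bodies:\\ Duality Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mordhorst and Werner found the exact first-order error, of size $\delta^{1/n}$, in approximating the floating body of a centrally symmetric polytope by the polar of an illumination body of the polar. We compute this limit for every convex body, with no symmetry or regularity assumption. We also show that centered ellipsoids are the only convex bodies for which the error is $o(\delta^{2/(n+1)})$, and we determine the best uniform constant for symmetric bodies together with its maximizers.
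\end{abstract}

\section{Introduction}

The convex floating body $K_\delta$, due to B\'ar\'any and Larman \cite{BL} and to Sch\"utt and Werner \cite{SW90}, is what remains of a convex body $K\subseteq\R^n$ when all caps of relative volume $\delta$ are removed. Werner's illumination body \cite{W94} consists of the points whose convex hull with $K$ adds at most a prescribed volume. Polarity exchanges cutting by a half-space with taking the convex hull with a point. This led Werner \cite{W06} to suggest that $(K_\delta)^\circ$ should be close to an illumination body of $K^\circ$.

Mordhorst and Werner measured this closeness by a quantity $\dd_K(\delta)\ge1$ and studied it for centrally symmetric bodies. They computed the limit of $(\dd_K(\delta)-1)/\delta^{2/(n+1)}$ for bodies of class $C^2_+$ and for $\ell_p^n$-balls with $2\le p<\infty$ \cite{MW1}, and the limit of $(\dd_K(\delta)-1)/\delta^{1/n}$ for polytopes \cite{MW2}. In \cite{MW2} they asked for results on more general bodies and for the best constant in a uniform bound of order $\delta^{1/n}$. In \cite{MW1} they conjectured that exact duality characterizes ellipsoids. They proved this for symmetric $C^2_+$ bodies when duality holds for all small $\delta$.

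In this paper we address all three problems. We extend the limit formula of \cite{MW2} to all convex bodies, and we find the best uniform constant. We also prove that, except for centered ellipsoids, the illumination body improves on the trivial approximation of $K_\delta$ by $K$ only by a bounded factor, in a sense made precise below. In particular, exact duality for all small $\delta$ characterizes ellipsoids among all convex bodies. Exact duality for a single $\delta$ does not.

The comparison of extremal directions is taken from \cite{MW1,MW2}. As in the work on the homothety conjecture \cite{SW94,WY}, the last step towards ellipsoids is Petty's theorem. The main difficulty lies in bodies whose curvature vanishes almost everywhere. We treat them with an $L^2$ bound for the overlap of caps, which is a form of the $L^2$ boundedness of the Laplace transform, and with a second moment argument in the manner of C\'ordoba \cite{Cor}.

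Section \ref{main} states the results and Section \ref{tools} collects the tools. Sections \ref{prooflimit} and \ref{prooforder} contain the proofs of the first two theorems. Section \ref{example} gives a planar example, and Section \ref{uniform} treats the uniform bound and what remains open.

\section{Main theorems and consequences}\label{main}

Throughout, $n\ge2$ and $K\subseteq\R^n$ is a convex body with the origin in its interior. We write $|\cdot|$ for volume and $h_K$ for the support function. Put
\[
K_\delta=\bigcap_{|K\cap H^-|\le\delta|K|}H^+,\qquad
K^t=\{x:|\conv[K,x]|\le(1+t)|K|\},\qquad
\ii{K}=\big((K^\circ)^t\big)^\circ,
\]
where $H^\pm$ are the closed half-spaces bounded by a hyperplane $H$. As in \cite{MW1,MW2}, let
\[
\dd(K,L)=\inf\{a\ge1:a^{-1}K\subseteq L\subseteq aK\},\qquad
\dd_K(\delta)=\inf_{t>0}\dd\big(K_\delta,\ii{K}\big)
\]
for small $\delta>0$. The function $\dd_K$ is invariant under invertible linear maps. Letting $t\to0$ gives the trivial bound $\dd_K(\delta)\le\dd(K,K_\delta)$.

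For $\xi\in\partial K$ let $F_\xi=\{y\in K^\circ:\langle\xi,y\rangle=1\}$. We call $\xi$ a \emph{vertex} if $F_\xi$ has dimension $n-1$. For a vertex put
\[
p_\xi=\frac{|F_\xi|_{n-1}}{n|K^\circ|\,\|\xi\|},\qquad
\alpha_\xi=\left(\frac{n|K|}{\|\xi\|\,|(F_\xi-s(F_\xi))^\circ|_{n-1}}\right)^{1/n},
\]
where $s(F_\xi)$ is the Santal\'o point of $F_\xi$ and the polar is taken in $\xi^\perp$. In the notation of \cite{MW2}, $p_\xi=n_{K^\circ}(\xi)$ and $\alpha_\xi=n_K(\xi)^{-1/n}$. Let $p_K=\min_\xi p_\xi$ if $K$ is a polytope, and $p_K=0$ otherwise.

\begin{thm}\label{limit}
For every convex body $K$ with the origin in its interior,
\[
\lim_{\delta\to0}\frac{\dd_K(\delta)-1}{\delta^{1/n}}=G(K):=\max_{\xi\ \mathrm{vertex}}\ \frac{\alpha_\xi\,p_\xi}{p_\xi+p_K},
\]
where $G(K)=0$ if $K$ has no vertex.
\end{thm}

For a polytope, $G(K)=\min_{c\ge0}\max_\xi\max[\alpha_\xi-c/p_\xi,\,c/p_K]$, which is the constant found in \cite{MW2} in the symmetric case. For every other body, $G(K)=\max_\xi\alpha_\xi$. For example, a simplex with centroid at the origin has $G=\frac{n+1}{2n}$. For $n\ge3$, the double cone over $B_2^{n-1}$ has $G=2^{1/n}$, twice the value for the crosspolytope.

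The next theorem also covers bodies without vertices. A point $x\in\partial K$ is \emph{normal} if $\partial K$ is twice differentiable at $x$ in the sense of Aleksandrov. Almost all boundary points are normal. At such a point, with outer unit normal $N(x)$ and Gauss curvature $\kappa(x)$, put
\[
\Gamma(x)=\frac12\left(\frac{(n+1)|K|}{|B_2^{n-1}|_{n-1}}\right)^{\ex}\frac{\kappa(x)^{\frac1{n+1}}}{\langle x,N(x)\rangle}.
\]

\begin{thm}\label{order}
Suppose that $K$ is not an ellipsoid centered at the origin. Then there is $c>0$ such that for all small $\delta$,
\begin{equation}\label{eq:order}
c^2\delta^{\ex}\le c\,\big(\dd(K,K_\delta)-1\big)\le\sup_{0<\delta'\le\delta}\big(\dd_K(\delta')-1\big)\le\dd(K,K_\delta)-1 .
\end{equation}
If $K$ has a vertex, or a normal point with $\kappa>0$, the supremum can be replaced by $\dd_K(\delta)-1$. If $K$ has a normal point with $\kappa>0$ and $\delta^{-\ex}(\dd(K,K_\delta)-1)\to\infty$, then $\dd_K(\delta)-1\sim\dd(K,K_\delta)-1$.
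\end{thm}

The last statement applies to $B_p^n$ with $1<p<2$, for which a lower bound was given in \cite{MW1}.

\begin{cor}\label{ellipsoid}
The following are equivalent: \emph{(i)} $K$ is an ellipsoid centered at the origin; \emph{(ii)} for every small $\delta$ there is $t$ with $(K_\delta)^\circ=(K^\circ)^t$; \emph{(iii)} $\dd_K(\delta)-1=o(\delta^{\ex})$ as $\delta\to0$.
\end{cor}

\begin{cor}\label{C2}
For every centrally symmetric convex body $S$ with $C^2$ boundary,
\[
\lim_{\delta\to0}\delta^{-\ex}\big(\dd_S(\delta)-1\big)=\max\Gamma-\min\Gamma .
\]
\end{cor}

The upper bound in Corollary \ref{C2} is \cite[Theorem 1.1]{MW1}. Equality was shown there for $C^2_+$ bodies and for $B_p^n$, $2\le p<\infty$. The preprint version of \cite{MW1} anticipated that it would fail for some $C^2$ bodies.

\begin{thm}\label{unif}
Let $\mathcal S$ be any dense class of centrally symmetric convex bodies in $\R^n$, for instance all of them, the polytopes, or the $C^\infty_+$ bodies. Then
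\[
\lim_{\delta\to0}\ \sup_{S\in\mathcal S}\frac{\dd_S(\delta)-1}{\delta^{1/n}}=2^{1/n}.
\]
A centrally symmetric body $S$ has $G(S)=2^{1/n}$ if and only if it is a double cone $\conv[L,\pm\xi]$ whose $(n-1)$-dimensional base $L$ is not a polytope. In particular, there is no maximizer for $n=2$.
\end{thm}

\section{Tools and lemmas}\label{tools}

We normalize $|K|=1$. We write $f\lesssim g$ if $f\le cg$ with $c$ depending only on $K$, and $f\asymp g$ if also $g\lesssim f$. Standard facts of convex geometry can be found in \cite{Sch}.

\subsection{Caps}

For $y\in K^\circ$ put $a_y(x)=1-\langle x,y\rangle$, which is nonnegative on $K$, and
\[
C(y,s)=\{x\in K:a_y(x)\le s\}.
\]
If $y\in\partial K^\circ$, we call $C(y,s)$ a cap of \emph{height} $s$. If $y\in K^\circ$ and $m=\min_Ka_y<s\le1$, then $C(y,s)$ is a cap of height $\frac{s-m}{1-m}\in[s-m,s]$. A homothety centered at a minimum point of $a_y$ gives
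\begin{equation}\label{doubling}
|C(y,s')|\le\Big(\frac{s'-m}{s-m}\Big)^n|C(y,s)|,\qquad m<s\le s'.
\end{equation}
Let $y\in\partial K^\circ$. Scaling parallel sections towards the origin gives $|C(y,s')|\ge2^{1-n}\frac{s'}{s}|C(y,s)|$ for $s\le s'\le\frac12$. Define the continuous function $s_\delta$ on $\partial K^\circ$ by $|C(y,s_\delta(y))|=\delta$, and put $\Delta(\delta)=\max s_\delta$. Then, for small $\delta\le\delta'$,
\begin{equation}\label{growth}
(\delta'/\delta)^{1/n}\le s_{\delta'}/s_\delta\le2^{n-1}\delta'/\delta ,
\end{equation}
and the same bounds hold for $\Delta$. Moreover,
\begin{equation}\label{lowerDelta}
\Delta(\delta)\gtrsim\delta^{\ex},
\end{equation}
as one sees at a point where a ball containing $K$ touches $\partial K$.

Let $\mu$ be the image of the uniform probability measure on $K^\circ$ under the almost everywhere defined map $\nabla h_K$. It is a probability measure on $\partial K$. Its atoms are the vertices, and $\mu(\{\xi\})=p_\xi$. Summing the cones over the part of $\partial K^\circ$ visible from a point $z$ gives
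\[
\frac{|\conv[K^\circ,z]|}{|K^\circ|}-1=\int(\langle x,z\rangle-1)_+\,d\mu(x).
\]
For $y\in\partial K^\circ$ and $z=y/(1-s)$, this equals
\begin{equation}\label{W}
W(y,s):=\frac1{1-s}\int(s-a_y)_+\,d\mu ,
\end{equation}
which increases continuously and strictly from $0$ to $\infty$ for $0\le s<1$. On $\partial K^\circ$ put
\[
\varphi_\delta=1-h_{K_\delta},\qquad\gamma_t=1-h_{\ii{K}},\qquad\text{so that}\qquad W(y,\gamma_t(y))=t .
\]
Finally, let $\eta(\delta)=\min_{t\ge0}\max|\varphi_\delta-\gamma_t|$, and let $t(\delta)$ be a minimizer.

\begin{lem}\label{basic}
For small $\delta$ we have $s_\delta\le\varphi_\delta\le\min[s_{e\delta},\Delta(\delta)]$ and $\dd(K,K_\delta)=(1-\Delta(\delta))^{-1}$. Furthermore $\eta(\delta)\le\Delta(\delta)$, $\gamma_{t(\delta)}\le2\Delta(\delta)$ and
\[
\eta(\delta)\le\dd_K(\delta)-1\le\frac{\eta(\delta)}{1-2\Delta(\delta)}.
\]
\end{lem}
\begin{pf}
We have $K_\delta=\{x:\langle x,y\rangle\le1-s_\delta(y)\text{ for all }y\in\partial K^\circ\}\supseteq(1-\Delta(\delta))K$. Hence $s_\delta\le\varphi_\delta\le\Delta(\delta)$. By Gr\"unbaum's inequality \cite{Gr}, a half-space containing the centroid of a convex body contains more than the fraction $1/e$ of its volume. So the centroid of $C(y,s_{e\delta}(y))$ lies in $K_\delta$, and $\varphi_\delta\le s_{e\delta}$. The rest follows from $\gamma_0=0$ and
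\[
\dd\big(K_\delta,\ii{K}\big)-1=\max_{\partial K^\circ}\frac{|\varphi_\delta-\gamma_t|}{1-\max[\varphi_\delta,\gamma_t]}.
\]
\end{pf}

In particular, $\Delta(\delta)\to0$ implies $t(\delta)\to0$.

\subsection{Vertices and normal points}

\begin{lem}\label{vertex}
As $\delta\downarrow0$, the functions $s_\delta/\delta^{1/n}$ decrease to a function $\alpha$ on $\partial K^\circ$. If $y$ lies in the relative interior of $F_\xi$ for a vertex $\xi$, then
\[
\alpha(y)^{-n}=\tfrac1n\|\xi\|\,|(F_\xi-y)^\circ|_{n-1}.
\]
Otherwise $\alpha(y)=0$.
\end{lem}
\begin{pf}
Choose $\xi\in K$ with $a_y(\xi)=0$. As $s\downarrow0$, the sets $\xi+(C(y,s)-\xi)/s$ increase to a convex set with closure
\[
Z=\{z:\ a_y(z)\le1,\ \langle z,w\rangle\le1\text{ for all }w\in F_\xi\}.
\]
Thus $|C(y,s)|/s^n$ increases to $|Z|$, and $\alpha(y)=|Z|^{-1/n}$. Use as coordinates of $z$ its projection $u$ onto $\xi^\perp$ and $r=a_y(z)$. Then $Z=\{0\le r\le1,\ h_{F_\xi-y}(u)\le r\}$, so $|Z|=\frac1n\|\xi\|\,|(F_\xi-y)^\circ|_{n-1}$. This is finite exactly when $0$ is an interior point of $F_\xi-y$ in $\xi^\perp$.
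\end{pf}

It follows that $\max_{F_\xi}\alpha=\alpha_\xi$, attained at the Santal\'o point. Since the convergence is monotone and the $s_\delta$ are continuous, $\alpha$ is upper semicontinuous and
\begin{equation}\label{dini}
\limsup_j\frac{s_{\delta_j}(y_j)}{\delta_j^{1/n}}\le\alpha(y)\quad\text{if }\delta_j\to0,\ y_j\to y;
\qquad\text{hence}\quad\frac{\Delta(\delta)}{\delta^{1/n}}\to\max\alpha .
\end{equation}
From \eqref{W} and dominated convergence we also get
\begin{equation}\label{atom}
\gamma_t\le\frac{t}{p_\xi}\ \text{ on }F_\xi\text{ for a vertex }\xi,\qquad
\lim_{t\to0}\frac{t}{\gamma_t(y)}=\mu(\{\xi\})\ \text{ if }C(y,0)=\{\xi\}.
\end{equation}
The condition $C(y,0)=\{\xi\}$ holds whenever $\xi$ is a vertex and $y$ is in the relative interior of $F_\xi$.

The next lemma combines known computations from \cite{SW90,W94,Hug96}.

\begin{lem}\label{normal}
Let $x$ be a normal point and $F_x=\{y\}$. Then $\delta^{-\ex}s_\delta(y)\to\Gamma(x)$. If $\Gamma(x)>0$, then also
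\[
\delta^{-\ex}\varphi_\delta(y)\to\Gamma(x)\qquad\text{and}\qquad t^{-\ex}\gamma_t(y)\to c_K/\Gamma(x),
\]
where $c_K>0$ does not depend on $x$.
\end{lem}
\begin{pf}
After a volume preserving linear map, $x=y=e_n$ and $\partial K$ is given near $x$ by $x_n=1-q(x')+o(\|x'\|^2)$. Here $q$ is a quadratic form with $\det D^2q=\kappa(x)$. The images of $K$ under $(x',x_n)\mapsto(x'/\sqrt s,(1-x_n)/s)$ converge to the epigraph $P$ of $q$ as $s\to0$. The cap $P\cap\{x_n\le1\}$ has volume $\Gamma(x)^{-\frac{n+1}2}\in(0,\infty]$, which gives the first limit.

Now let $\Gamma(x)>0$ and $\varepsilon>0$. Every half-space containing $(1+\varepsilon)e_n$ cuts from $P$ at least the volume of $P\cap\{x_n\le1+\varepsilon\}$. By compactness, $(1-(1+\varepsilon)s_\delta(y))x\in K_\delta$ for small $\delta$. This gives the second limit.

Finally, $h_K(y',1)=1+q^*(y')+o(\|y'\|^2)$, where $q^*$ is the Legendre transform of $q$. So the same rescalings of $K^\circ$ converge to the epigraph of $q^*$. Taking the convex hull of this epigraph with $-e_n$ adds the volume $c\,\kappa(x)^{1/2}$, with $c$ depending only on $n$. This gives the third limit.
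\end{pf}

\subsection{Overlap of caps}

\begin{lem}\label{incidence}
For $h>0$ and nonnegative $f\in L^2(K)$, $g\in L^2(K^\circ)$,
\[
\iint_{\{a_y(x)\le h\}}f(x)g(y)\,dx\,dy\lesssim h^{\frac{n+1}2}\|f\|_2\|g\|_2 .
\]
Consequently, for Borel sets $E\subseteq K$,
\begin{equation}\label{L2}
\int_{K^\circ}|C(y,h)\cap E|^2dy\lesssim h^{n+1}|E|,\qquad
\int_K\Big(\int_{K^\circ}\mathbf 1_{C(y,h)}(x)g(y)\,dy\Big)^2dx\lesssim h^{n+1}\|g\|_2^2 .
\end{equation}
\end{lem}
\begin{pf}
Define functions on $\R^{n+1}$ by $\tilde f(\lambda x,\lambda)=f(x)$ and $\tilde g(-\lambda'y,\lambda')=g(y)$ for $\lambda,\lambda'\in[1,2]$, and by $0$ elsewhere. On their supports, $\langle X,Y\rangle=\lambda\lambda'a_y(x)\ge0$. Choose a real $k\in C_c^\infty(\R)$ with $k\ge0$ on $[0,\infty)$ and $k\ge1$ on $[0,4]$. By changing $k$ on the negative axis we can make its moments of order $0,\dots,n$ vanish. Then $\hat k(\omega)=O(|\omega|^{n+1})$ near $0$. By Fourier inversion and Plancherel's theorem in $\R^{n+1}$, the left-hand side is at most
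\begin{align*}
\iint k\big(\langle X,Y\rangle/h\big)\tilde f(X)\tilde g(Y)\,dX\,dY
&=\frac1{2\pi}\int\hat k(\omega)\iint e^{i\omega\langle X,Y\rangle/h}\tilde f(X)\tilde g(Y)\,dX\,dY\,d\omega\\
&\le\frac1{2\pi}\int|\hat k(\omega)|\Big(\frac{2\pi h}{|\omega|}\Big)^{\frac{n+1}2}d\omega\ \|\tilde f\|_2\|\tilde g\|_2 .
\end{align*}
The last integral converges, which proves the first inequality. Then \eqref{L2} follows by duality in $L^2$.
\end{pf}

The next lemma constructs a Macbeath-type region in $K^\circ$. Its volume bound is a version of the Mahler inequality for caps in \cite{AFM}.

\begin{lem}\label{macbeath}
Let $0<h\le\frac14$, $y_1\in K^\circ$ and $C(y_1,h)\ne\emptyset$. There is a convex body $M\subseteq K^\circ$ with $|M|\gtrsim h^{n+1}/|C(y_1,2h)|$ such that, for all $y\in M$,
\[
\tfrac12(h+a_{y_1})\le a_y\le\tfrac54(h+a_{y_1})\quad\text{on }K .
\]
\end{lem}
\begin{pf}
Let $C=C(y_1,2h)$ and $D=\conv[0,C]$. Since $D\setminus(1-h)D\subseteq C(y_1,3h)$, \eqref{doubling} gives $h|D|\le2^n|C|$. Put $T=\frac h8(D-D)^\circ$ and $M=(1-h)y_1+T$. By John's theorem and the Rogers--Shephard inequality, $|M|\gtrsim h^n/|D|\gtrsim h^{n+1}/|C|$.

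Fix $x_0\in C(y_1,h)$. Let $z\in K$, $r=a_{y_1}(z)$ and $\zeta\in T$. Both $x_0$ and $x_0+\frac h{h+r}(z-x_0)$ lie in $C$, where $|\langle\cdot,\zeta\rangle|\le h/8$. Hence $|\langle z,\zeta\rangle|\le(h+r)/4$. For $y=(1-h)y_1+\zeta$ we have $a_y(z)=h+(1-h)r-\langle z,\zeta\rangle$, and the inequalities follow. They also show that $y\in K^\circ$.
\end{pf}

Let $\nu$ be the image of $d\mu(x)\,d\lambda$, $0\le\lambda\le1$, under $(x,\lambda)\mapsto\lambda x$. Directly from the definitions, a cap $C(y,s)$ of height $s\le\frac12$ satisfies
\begin{equation}\label{nu}
\tfrac12W(y,s)\le\nu(C(y,s))\le W(y,s),\qquad\nu(C(y,s))\ge\tfrac s2\,\mu(C(y,s/2)).
\end{equation}
For $0<h\le\frac14$ and a closed set $E\subseteq K$ put
\[
Y_h(E)=\{y\in K^\circ:C(y,3h)\ne\emptyset,\ C(y,4h)\subseteq E\},\qquad C_y=C(y,4h).
\]
For $y\in Y_h(E)$, the set $C_y$ is a cap with height in $[h,4h]$.

\begin{cor}\label{cover}
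\emph{(a)} If $y_1\in K^\circ$, $x\in C(y_1,h)$ and $C(y_1,7h)\subseteq E$, then
\[
\int_{Y_h(E)}\mathbf 1_{C_y}(x)\,|C_y|\,dy\gtrsim h^{n+1}.
\]
\emph{(b)} Every cap $C$ of height $s\le\frac12$ satisfies $\nu(C)\,|C|\gtrsim s^{n+1}$.
\end{cor}
\begin{pf}
(a) For $y\in M$ we have $x\in C(y,3h)$ and $C(y_1,2h)\subseteq C_y\subseteq C(y_1,7h)$. Integrate over $M$.

(b) Let $C=C(y_1,s)$ with $y_1\in\partial K^\circ$, and let $h=s/4$. For $y\in M$ we have $\min_Ka_y\le\frac54h$. So $y\notin(1-2h)K^\circ$, and $\nabla h_K(y)\in C(y_1,2h)$ when it exists. Therefore $|M|\le2nh|K^\circ|\,\mu(C(y_1,2h))$. Now use \eqref{nu}.
\end{pf}

\section{Proof of Theorem \ref{limit}}\label{prooflimit}

Write $G=G(K)$. By Lemma \ref{basic} it is enough to show that $\eta(\delta)/\delta^{1/n}\to G$.

\subsection{Upper bound}

\begin{prop}
$\limsup_{\delta\to0}\eta(\delta)/\delta^{1/n}\le G$.
\end{prop}
\begin{pf}
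If $K$ is not a polytope, then $G=\max\alpha$, and the claim follows from $\eta\le\Delta$ and \eqref{dini}.

Let $K$ be a polytope and put $t=Gp_K\delta^{1/n}$. The facets $F_\xi$ cover $\partial K^\circ$. So \eqref{atom} gives $\gamma_t-\varphi_\delta\le\gamma_t\le G\delta^{1/n}$. We claim that
\[
\varepsilon:=\max(s_\delta-\gamma_t)_+\le(G+o(1))\delta^{1/n}.
\]
Let $y_j\to y$ be maximum points along a sequence $\delta_j\to0$. If $\alpha(y)=0$, the claim follows from \eqref{dini}. Otherwise $y$ is in the relative interior of some $F_\xi$. For large $j$, we then have $y_j\in F_\xi$, and $\xi$ is the only vertex in $C(y_j,s)$ for all $s$ below a fixed bound. By \eqref{W}, $\gamma_t(y_j)=t/(p_\xi+t)$. By \eqref{dini}, the upper limit of $(s_{\delta_j}(y_j)-\gamma_t(y_j))/\delta_j^{1/n}$ is at most $\alpha_\xi-Gp_K/p_\xi\le G$. This proves the claim.

With $\varepsilon'=\varepsilon/(1-\Delta(\delta))$ we have $1-\gamma_t\le(1+\varepsilon')(1-s_\delta)$. This means that $\ii{K}\subseteq(1+\varepsilon')K_\delta$. Hence $\varphi_\delta-\gamma_t\le\varepsilon'$.
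\end{pf}

\subsection{Lower bound}

\begin{prop}
$\liminf_{\delta\to0}\eta(\delta)/\delta^{1/n}\ge G$.
\end{prop}
\begin{pf}
Take $\delta_j\to0$ such that $\eta(\delta_j)/\delta_j^{1/n}\to\ell<\infty$ and $t(\delta_j)/\delta_j^{1/n}\to c\in[0,\infty]$. Let $\xi$ be an exposed point, with $C(y,0)=\{\xi\}$. By Lemma \ref{basic}, $\gamma_{t(\delta)}\le s_{e\delta}+\eta(\delta)$. So \eqref{atom} gives
\[
c\le\mu(\{\xi\})\big(e^{1/n}\alpha(y)+\ell\big).
\]
If $K$ is not a polytope, it has infinitely many exposed points by Straszewicz's theorem. Their masses have infimum $0$ and $\alpha$ is bounded, so $c=0$. If $K$ is a polytope, take $\xi$ with $p_\xi=p_K$ and let $y$ tend to the relative boundary of $F_\xi$ from inside. Then $\alpha(y)\to0$. In both cases $c\le p_K\ell$.

Now let $\xi$ be any vertex. At $y=s(F_\xi)$ we have $\eta(\delta)\ge s_\delta(y)-t(\delta)/p_\xi$. Hence $\ell\ge\alpha_\xi-p_K\ell/p_\xi$, that is, $\ell\ge\alpha_\xi p_\xi/(p_\xi+p_K)$.
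\end{pf}

\section{Proof of Theorem \ref{order} and its corollaries}\label{prooforder}

If $\eta$ is much smaller than $\Delta$, then the $\nu$-measure of a cap is essentially a function of its volume. On a suitable range of scales this function is close to a power. Lemma \ref{second} will show that the exponent is at least $1$, and Lemma \ref{wall} will then show that caps of equal volume have comparable heights. In this section all caps are assumed to be sufficiently small.

\subsection{Two estimates for caps}

\begin{lem}\label{wall}
Let $B$ be a cap of height $H$, let $0<\tau\le\frac1{14}$, and put $c_1=14^{n+1}n$. Let $\rho\ge0$ be such that $\nu(C)\le\rho|C|$ for all caps $C$ with height in $[H,4H]$ and $|C|\le c_1\tau|B|$. Then
\[
\nu(B)\lesssim\frac{H^{n+1}}{\tau^n|B|}+\tau\rho|B| .
\]
\end{lem}
\begin{pf}
Write $B=C(y_0,H)$ with $y_0\in\partial K^\circ$. Let $D=C(y_0,14H)$, and let $z$ be the centroid of $D$. Each point of $B$ has the form $\lambda x$ with $x\in B\cap\partial K$ and $1-H\le\lambda\le1$. Let $X$ be the set of those $x\in B\cap\partial K$ for which $a_y(z)\le H/\tau$ for all $y\in F_x$. Let $B'$ be the set of points $\lambda x\in B$ with $x\notin X$. Then $\nu(B)\le H\mu(X)+\nu(B')$.

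If $x\in X$, $y\in F_x$ and $w\in D$, then $\langle w-z,y\rangle\le H/\tau$. So $[0,y]\subseteq\frac H\tau(D-z)^\circ$. The Blaschke--Santal\'o inequality gives $\mu(X)\lesssim(H/\tau)^n/|B|$.

Let $D'=(1-14\tau)D+14\tau z$, and let $E$ be the closure of $D\setminus D'$. Then $|E|\le14n\tau|D|\le c_1\tau|B|$. For $\lambda x\in B'$ choose $y\in F_x$ with $a_y(z)>H/\tau$, and put $y_1=(y+y_0)/2$. Then $\lambda x\in C(y_1,H)$. Since $a_y>14H$ on $D'$, we also have $C(y_1,7H)\subseteq D\cap C(y,14H)\subseteq E$. We integrate Corollary \ref{cover}(a), with $h=H$, over $B'$ against $\nu$. By \eqref{L2},
\[
H^{n+1}\nu(B')\lesssim\int_{Y_H(E)}\nu(C_y)|C_y|\,dy\le\rho\int_{K^\circ}|C(y,4H)\cap E|^2dy\lesssim\rho H^{n+1}|E| .
\]
\end{pf}

\begin{lem}\label{second}
Let $B$ be a cap of height $H$, and let $0<h\le H$, $0\le\theta\le1$, $b>0$, $A\ge1$. Suppose that
\[
A^{-1}b|C|^\theta\le\nu(C)\le Ab|C|^\theta
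\]
for all caps $C$ of height at least $h$ with $|C|\le100^n|B|$. Then $(H/h)^{1-\theta}\lesssim A^4$.
\end{lem}
\begin{pf}
Write $B=C(y_0,H)$ with $y_0\in\partial K^\circ$, and put
\[
E=C(y_0,14H),\qquad Y=Y_h(E),\qquad J=\int_Y|C_y|^2dy .
\]
Let $\Lambda=\{\lambda x:x\in\partial K\cap C(y_0,H/2),\ 1-\frac h2\le\lambda\le1\}\subseteq B$. In polar coordinates, $|\Lambda|\ge\frac h{nH}|C(y_0,H/2)|\gtrsim\frac hH|B|$. For $\lambda x\in\Lambda$ choose $y\in F_x$ and put $y_1=(1-\frac h{2H})y+\frac h{2H}y_0$. Then $\lambda x\in C(y_1,h)$ and $C(y_1,7h)\subseteq E$. Integrating Corollary \ref{cover}(a) over $\Lambda$ gives
\begin{equation}\label{J}
J\gtrsim h^{n+1}\tfrac hH|B| .
\end{equation}

Consider the function $\Phi=\int_Y|C_y|^{2-\theta}\mathbf 1_{C_y}\,dy$. By hypothesis, $\int\Phi\,d\nu\ge A^{-1}bJ$. Also, $\Phi$ vanishes outside $E$ and in the interior of $(1-4h)K$. So, by \eqref{nu},
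\[
\nu(\{\Phi>0\})\le4h\,\mu(E)\lesssim\tfrac hH\,\nu(C(y_0,28H))\lesssim\tfrac hHAb|B|^\theta .
\]
Let $y,y'\in Y$ with $C_y\cap C_{y'}\ne\emptyset$. Then $Q=C(\frac{y+y'}2,5h)$ is a cap of height at least $h$, and
\[
C_y\cap C_{y'}\subseteq Q\subseteq D_{y,y'}:=C(y,10h)\cap C(y',10h).
\]
By \eqref{doubling}, $|Q|\le7^n|C_y|\le98^n|B|$. Hence $\nu(C_y\cap C_{y'})\le Ab|D_{y,y'}|^\theta$. We apply H\"older's inequality, and then \eqref{L2} with $g(y)=|C_y|\mathbf 1_Y(y)$:
\begin{align*}
\int\Phi^2d\nu&\le Ab\iint_{Y\times Y}\big(|C_y|^2|C_{y'}|^2\big)^{1-\theta}\big(|C_y||C_{y'}||D_{y,y'}|\big)^\theta\,dy\,dy'\\
&\le Ab\,J^{2-2\theta}\Big(\iint_{Y\times Y}|C_y||C_{y'}||D_{y,y'}|\,dy\,dy'\Big)^\theta\lesssim Ab\,J^{2-2\theta}(h^{n+1}J)^\theta .
\end{align*}
The Cauchy--Schwarz inequality $(\int\Phi\,d\nu)^2\le\nu(\{\Phi>0\})\int\Phi^2d\nu$ now gives $(J/h^{n+1})^\theta\lesssim A^4\frac hH|B|^\theta$. Together with \eqref{J}, this proves the lemma.
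\end{pf}

\subsection{Consequences of approximate duality}

Put $\Psi(\delta)=\Delta(\delta)^{n+1}/\delta$. By \eqref{growth},
\begin{equation}\label{Psi}
1\le\Psi(\delta')/\Psi(\delta)\lesssim(\delta'/\delta)^n\qquad\text{for small }\delta\le\delta' .
\end{equation}

\begin{lem}\label{law}
\emph{(a)} We have $t(\delta)\lesssim\Psi(\delta)$. If $\eta(\delta)\le(1-\varepsilon)\Delta(\delta)$ with $0<\varepsilon\le1$, then $t(\delta)\gtrsim\varepsilon^{n+1}\Psi(\delta)$.

\noindent\emph{(b)} Let $C$ be a cap of height $s$, and put $\delta_+=2^n|C|$ and $\delta_-=|C|/(2^ne)$. If $\eta(\delta_+)\le4^{-n-1}s$, then $\nu(C)\lesssim\Psi(|C|)$. If $\eta(\delta_-)\le4^{-n-1}s$, then $\nu(C)\gtrsim\Psi(|C|)$.
\end{lem}
\begin{pf}
(a) Write $\Delta=\Delta(\delta)$ and choose $y$ with $s_\delta(y)=\Delta$. Since $\gamma_{t(\delta)}(y)\le2\Delta$, \eqref{nu} gives $t(\delta)\le2\nu(B)$ for $B=C(y,2\Delta)$. Here $\delta\le|B|\le2^n\delta$. Every cap of height at least $\Delta$ has volume at least $\delta$. So Lemma \ref{wall} applies with $\tau=2^{-n-1}/c_1$ and $\rho=0$, and $\nu(B)\lesssim\Psi(\delta)$. Under the assumption on $\eta$ we have $\gamma_{t(\delta)}(y)\ge\varepsilon\Delta$. Hence $t(\delta)\ge\nu(C(y,\varepsilon\Delta))\gtrsim(\varepsilon\Delta)^{n+1}/\delta$ by Corollary \ref{cover}(b).

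(b) Let $C=C(y,s)$. By \eqref{growth}, $\varphi_{\delta_+}(y)\ge2s$. So $\gamma_{t(\delta_+)}(y)\ge s$ and $\nu(C)\le t(\delta_+)$. Likewise $\varphi_{\delta_-}(y)\le s_{e\delta_-}(y)\le s/2$. So $\gamma_{t(\delta_-)}(y)\le s$ and $\nu(C)\ge t(\delta_-)/2$. Moreover, $\Delta(\delta_-)\ge s_{\delta_-}(y)\ge2s/(4^ne)\ge2\eta(\delta_-)$. Now apply (a) and \eqref{Psi}.
\end{pf}

\begin{prop}\label{harnack}
If $\delta_j\to0$ and $\sup_{\delta\le\delta_j}\eta(\delta)=o(\Delta(\delta_j))$, then $\Delta(\delta_j)=O(\delta_j^{\ex})$.
\end{prop}
\begin{pf}
Suppose not. By Lemma \ref{normal}, $\min s_\delta\lesssim\delta^{\ex}$. So, along a subsequence,
\[
\varepsilon_j:=\frac{\sup_{\delta\le\delta_j}\eta(\delta)+\min s_{\delta_j}}{\Delta(\delta_j)}\to0 .
\]
Put $L_j=\sqrt{\log(1/\varepsilon_j)}$ and
\[
\psi_j(u)=\frac1{L_j}\log\frac{\Psi(\delta_je^{-uL_j})}{\Psi(\delta_j)},\qquad0\le u\le1 .
\]
By \eqref{Psi}, a subsequence converges uniformly to a nonincreasing Lipschitz function $\psi$. Let $u_0\in(0,1)$ be a point of differentiability of $\psi$, and put $\theta=-\psi'(u_0)\ge0$.

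Fix $0<\varepsilon<\frac14$. Choose $r>0$ such that $[u_0-nr,u_0+nr]\subseteq(0,1)$ and $|\psi(u)-\psi(u_0)+\theta(u-u_0)|\le\varepsilon r$ on this interval. Put
\[
R=e^{rL_j},\qquad\delta=\delta_je^{-u_0L_j},\qquad\Delta=\Delta(\delta),\qquad b=\Psi(\delta)\delta^{-\theta}.
\]
Then $R\to\infty$. By \eqref{growth}, $\varepsilon_j\Delta(\delta_j)\lesssim\varepsilon_je^{L_j}\Delta=o(\Delta/R)$. By \eqref{doubling}, a cap of height at least $\Delta/R$ has volume at least $R^{-n}\delta$. Hence Lemma \ref{law}(b) and the choice of $r$ give, for large $j$,
\begin{equation}\label{power}
R^{-2\varepsilon}b|C|^\theta\le\nu(C)\le R^{2\varepsilon}b|C|^\theta
\end{equation}
for all caps $C$ of height at least $\Delta/R$ with $|C|\le R\delta$.

If $\theta<1$, apply Lemma \ref{second} to a cap of volume $\delta$ and height $\Delta$, with $h=\Delta/R$. It gives $R^{1-\theta}\lesssim R^{8\varepsilon}$, so $\theta\ge1-8\varepsilon$. As $\theta$ does not depend on $\varepsilon$, we conclude that $\theta\ge1$.

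We have $\min s_\delta\le\min s_{\delta_j}=o(\Delta/R)$, and $\partial K^\circ$ is connected. So there is a cap $B$ of volume $\delta$ and height $\Delta/R$. Since $\theta\ge1$, \eqref{power} allows us to apply Lemma \ref{wall} with $\tau=1/R$ and $\rho=R^{2\varepsilon}\Psi(\delta)/\delta$. We obtain
\[
R^{-2\varepsilon}\Psi(\delta)\le\nu(B)\lesssim R^{-1}\Psi(\delta)+R^{2\varepsilon-1}\Psi(\delta),
\]
which is false for large $j$.
\end{pf}

\begin{prop}\label{curved}
Let $x_1,x_2$ be normal points, possibly equal, with $\Gamma(x_1),\Gamma(x_2)>0$.

\noindent\emph{(a)} If $\delta_j\to0$ and $\eta(\delta_j)\le(1-\varepsilon)\Delta(\delta_j)$ for a fixed $\varepsilon>0$, then $\Delta(\delta_j)=O(\delta_j^{\ex})$.

\noindent\emph{(b)} $\liminf_{\delta\to0}\delta^{-\ex}\eta(\delta)\ge\Gamma(x_1)-\Gamma(x_2)$.
\end{prop}
\begin{pf}
(a) By Lemmas \ref{basic}, \ref{normal} and \ref{law}(a), there are $c,c'>0$ such that, for large $j$,
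\[
2\Delta(\delta_j)\ge\max\gamma_{t(\delta_j)}\ge c\,t(\delta_j)^{\ex}\ge c'\Delta(\delta_j)^2\delta_j^{-\ex}.
\]
(b) Take a sequence along which $\delta^{-\ex}\eta(\delta)\to\ell<\infty$ and $c_K(t(\delta)/\delta)^{\ex}\to\lambda\in[0,\infty]$. Write $\Gamma_i=\Gamma(x_i)$. By Lemma \ref{normal}, $\ell\ge\Gamma_1-\lambda/\Gamma_1$ and $\ell\ge\lambda/\Gamma_2-\Gamma_2$. So $\lambda<\infty$ and $\ell(\Gamma_1+\Gamma_2)\ge\Gamma_1^2-\Gamma_2^2$.
\end{pf}

We use Petty's theorem \cite{Pe} in the form proved by Marini and De Philippis \cite{MDP}, which needs no regularity. It states that a convex body $L$ with the origin in its interior is an ellipsoid if its surface area measure satisfies $dS_L=c\,h_L^{-n-1}du$ for a constant $c$. The ellipsoid is then centered at the origin. Indeed, the curvature function of a translate of a centered ellipsoid $\mathcal E$ is proportional to $h_{\mathcal E}^{-n-1}$.

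\begin{prop}\label{rigid}
If $\delta_j\to0$, $\Delta(\delta_j)=O(\delta_j^{\ex})$ and $\eta(\delta_j)=o(\Delta(\delta_j))$, then $K$ is an ellipsoid centered at the origin.
\end{prop}
\begin{pf}
In this proof constants may also depend on the sequence. By \eqref{lowerDelta}, $\Psi(\delta_j)\asymp\delta_j$. Let $\sigma(U)=|[0,1]U|$ be the cone measure on $\partial K$.

We first show that $\mu\lesssim\sigma$. Let $U\subseteq\partial K$ be relatively open, and put
\[
h=\Delta(\delta_j),\qquad E=[1-h,1]U,\qquad Z_j=\{y\in\partial K^\circ:C(y,h)\cap\partial K\subseteq U\}.
\]
For $y\in Z_j$ and $1-h\le\lambda\le1$, the set $C(\lambda y,2h)\cap E$ contains $C(y,h)$, whose volume is at least $\delta_j$. By \eqref{L2},
\[
\delta_j^2\,h\,\big|[0,1]Z_j\big|\lesssim h^{n+1}|E|\lesssim h^{n+2}\sigma(U),\qquad\text{so}\qquad\big|[0,1]Z_j\big|\lesssim\sigma(U).
\]
Every $y\in\partial K^\circ$ at which $\nabla h_K(y)$ exists and lies in $U$ belongs to $Z_j$ for large $j$. Fatou's lemma gives $\mu(U)\lesssim\sigma(U)$. In particular, $\nu(C)\lesssim|C|$ for all small caps.

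Next, suppose that $\Gamma$ vanishes at some normal point. Then $\min s_\delta=o(\delta^{\ex})$ by Lemma \ref{normal}. Fix a small $\tau>0$. By connectedness, for large $j$ there is a cap $B$ of volume $2^ne\delta_j$ and height $\tau\Delta(\delta_j)$. Lemma \ref{law}(b) and Lemma \ref{wall} with $\rho\lesssim1$ give
\[
\delta_j\lesssim\nu(B)\lesssim\tau\Psi(\delta_j)+\tau\delta_j\lesssim\tau\delta_j ,
\]
with constants independent of $\tau$. This is impossible for small $\tau$. So $\Gamma>0$ at all normal points. By Proposition \ref{curved}(b), $\Gamma$ is constant on them.

The measure $\mu$ is comparable to the Gauss curvature measure of $K$, which is therefore absolutely continuous. The absolutely continuous part of the curvature measure has density $\kappa$ with respect to $\mathcal H^{n-1}$; see \cite{Hug98}. Thus
\[
d\mu=\frac{\kappa}{n|K^\circ|\langle x,N\rangle^n}\,d\mathcal H^{n-1},\qquad d\sigma=\frac{\langle x,N\rangle}n\,d\mathcal H^{n-1}.
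\]
So $d\mu/d\sigma$ is a constant multiple of $\Gamma^{n+1}$, and $\mu=\sigma$. Radial projection onto the sphere maps $\mu$ to $h_{K^\circ}dS_{K^\circ}/(n|K^\circ|)$ and $\sigma$ to $h_{K^\circ}^{-n}du/n$. Hence $dS_{K^\circ}=|K^\circ|h_{K^\circ}^{-n-1}du$, and $K^\circ$ is a centered ellipsoid.
\end{pf}

\subsection{Conclusion of the proofs}

\begin{pf}[Proof of Theorem \ref{order}]
By Lemma \ref{basic}, $\dd_K-1\sim\eta$ and $\dd(K,K_\delta)-1\sim\Delta(\delta)$. The first inequality in \eqref{eq:order} is \eqref{lowerDelta}. The last one follows from the trivial bound and the monotonicity of $\Delta$. If the middle one fails for every $c$, there is a sequence as in Proposition \ref{harnack}. Then $K$ is a centered ellipsoid by Proposition \ref{rigid}, contrary to assumption.

If $K$ has a vertex, then $\eta\asymp\delta^{1/n}\asymp\Delta$ by Theorem \ref{limit} and \eqref{dini}. If $K$ has a normal point with $\kappa>0$, then Propositions \ref{curved}(a) and \ref{rigid} exclude any sequence with $\eta(\delta_j)=o(\Delta(\delta_j))$. The final statement follows from Proposition \ref{curved}(a) and $\eta\le\Delta$.
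\end{pf}

\begin{pf}[Proof of Corollary \ref{ellipsoid}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. If (iii) holds, the supremum in \eqref{eq:order} is $o(\delta^{\ex})$, and (i) follows.
\end{pf}

\begin{pf}[Proof of Corollary \ref{C2}]
The function $\Gamma$ is continuous on the connected set $\partial S$ and does not vanish identically. So the infimum of its positive values is $\min\Gamma$. Proposition \ref{curved}(b) gives the lower bound, and \cite[Theorem 1.1]{MW1} gives the upper bound.
\end{pf}

\section{Exact duality for a single $\delta$}\label{example}

One value of $\delta$ is not enough in Corollary \ref{ellipsoid}(ii). The curves used below are the self-B\"acklund curves with rotation number $\pi/2$ of Bialy, Bor and Tabachnikov \cite{BBT}, which come from Radon curves. What we add is the identification of the illumination body.

\begin{prop}
There are a centrally symmetric $C^\infty_+$ body $K\subseteq\R^2$ that is not an ellipse, and $\delta,t>0$, such that $(K_\delta)^\circ=(K^\circ)^t$.
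\end{prop}
\begin{pf}
Write $[u,v]=\det(u,v)$. We take polars with respect to the pairing $[y,x]$, which only rotates them. Let $r$ be a smooth nonconstant function on $[0,\frac\pi2]$ that equals $1$ near the endpoints and is $C^3$-close to $1$. Put $a(\vartheta)=r(\vartheta)(\cos\vartheta,\sin\vartheta)$ and $b=a'/[a,a']$. Extend both curves smoothly by $a(\vartheta+\frac\pi2)=b(\vartheta)$ and $b(\vartheta+\frac\pi2)=-a(\vartheta)$. Then
\[
[a,b]=1,\qquad a'=pb,\qquad b'=-qa
\]
for positive functions $p,q$, and $p+q$ has period $\frac\pi2$. The curves $a$ and $x=a+b$ are $C^2$-close to circles, so they are convex with positive curvature. Let $K$ be the body bounded by $x$.

Since $[x,x']=p+q$, the sector of $K$ between $x(\vartheta)=a+b$ and $x(\vartheta+\frac\pi2)=b-a$ has area $|K|/4$. The triangle spanned by these two points and the origin has area $1$. Their chord lies on the line $[a,\cdot]=1$. Hence, for $\delta=\frac14-\frac1{|K|}$, the boundary of $(K_\delta)^\circ$ is the curve $a$.

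The boundary of $K^\circ$ is $x^*=-x'/(p+q)$. The tangents from $a(\vartheta)$ touch it at $x^*(\vartheta)$ and $x^*(\vartheta+\frac\pi2)$. The area of $\conv[K^\circ,y]$ is stationary when $y$ moves parallel to the chord joining its points of tangency. Here
\[
x^*(\vartheta+\tfrac\pi2)-x^*(\vartheta)=\frac{2a'(\vartheta)}{p+q}.
\]
So this area is constant along $a$, and $a$ bounds some $(K^\circ)^t$. Finally, $a$ contains an arc of the unit circle without being that circle. So $K_\delta$ is not an ellipse, and neither is $K$.
\end{pf}

\section{Uniform approximation and open questions}\label{uniform}

\begin{pf}[Proof of Theorem \ref{unif}]
Let $S$ be symmetric with $|S|=1$. Then $|C(y,1)|=\frac12$, and \eqref{doubling} gives $|C(y,s)|\ge s^n/2$ for $s\le1$. This estimate also appears in Fresen \cite{Fr}. Hence
\[
\dd_S(\delta)\le\dd(S,S_\delta)\le\big(1-(2\delta)^{1/n}\big)^{-1},\qquad0<\delta<\tfrac12 .
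\]
This proves the upper bound, and it shows that $\alpha\le2^{1/n}$.

We have $\alpha(y)=2^{1/n}$ exactly when the cone $Z\supseteq C(y,1)$ in the proof of Lemma \ref{vertex} has volume $\frac12$. This means that $Z=C(y,1)$, that is, $S=\conv[S\cap y^\perp,\pm\xi]$. For polytopes $G(S)<\max\alpha$, and for all other bodies $G(S)=\max\alpha$. This gives the description of the maximizers, and $\sup_SG(S)=2^{1/n}$ for $n\ge3$. For $n=2$, round off the corners $\pm e_1$ of $B_1^2$ by small arcs. The resulting bodies are not polygons, and $\alpha_{e_2}$ tends to $\sqrt2$. So again $\sup_SG(S)=2^{1/n}$. By Theorem \ref{limit}, the lower bound follows for the class of all symmetric bodies.

It remains to see that, for fixed $\delta$, the supremum is the same over any dense class. Let $S_i\to S$, and choose $t_i$ with $\dd((S_i)_\delta,\ii[t_i]{S_i})\le\dd_{S_i}(\delta)+1/i$. The floating body is continuous in the Hausdorff metric \cite{MSW}, so $(S_i)_\delta\to S_\delta$. The bodies $(S_i^\circ)^{t_i}$ are uniformly bounded, so the $t_i$ are bounded. Pass to a subsequence with $t_i\to t$. The functions $|\conv[S_i^\circ,\cdot]|/|S_i^\circ|$ converge locally uniformly, and the limit is strictly increasing along rays outside $S^\circ$. Hence $(S_i^\circ)^{t_i}\to(S^\circ)^t$. It follows that $\dd_S(\delta)\le\liminf_i\dd_{S_i}(\delta)$.
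\end{pf}

We have not been able to remove the supremum in \eqref{eq:order} for bodies that have no vertex and whose curvature vanishes at every normal point. The proof of Proposition \ref{harnack} compares caps of different volumes, so it needs approximate duality on a range of values of $\delta$. We do not know whether $\dd_K(\delta)-1\asymp\dd(K,K_\delta)-1$ for these bodies as well. We also do not know whether the example of Section \ref{example} has an analogue in dimensions $n\ge3$.

\end{document}
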